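\documentclass[aip,cha,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\e}{\varepsilon}
\newcommand{\W}{\Omega}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tO}{\tilde O}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Smale--Williams Attractor in the Thermodynamic Limit of Alternately Synchronized Oscillator Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuznetsov, Pikovsky and Rosenblum found numerically that the collective phases of two alternately synchronized oscillator ensembles are chaotic. We prove this for the thermodynamic limit of their phase model, at slow modulation and weak mutual coupling. The stroboscopic dynamics has an attractor conjugate to the Smale--Williams solenoid of degree four, with topological entropy $\ln 4$ and exactly one unstable direction. The proof covers a wide class of unimodal frequency distributions, including the Gaussian and the compactly supported cosine law, and needs neither noise nor a finite-dimensional closure. For finite ensembles we show that the period of any periodic regime diverges with the number of oscillators.
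\end{abstract}
\maketitle

\begin{quotation}
A population of oscillators that is just beginning to synchronize takes its collective phase from any weak signal present at that moment. If two populations synchronize in turn, each seeding the other with its second harmonic, the phase should double at every step. The difficulty with this argument is that noiseless oscillators move reversibly. A population retains a microscopic record of all earlier synchronous epochs, and this record competes with the seed. We show that its influence on the mean field fades at a rate independent of what the record contains. This makes it possible to follow the system through infinitely many Kuramoto transitions and to identify its attractor exactly.
\end{quotation}

\section{Introduction}

Alternate excitation of two oscillators, with a doubling of the phase, was proposed by Kuznetsov \cite{K05} as a physical realization of the Smale--Williams attractor. For that four-dimensional system Wilczak \cite{W10} gave a computer-assisted proof of hyperbolicity. Kuznetsov, Pikovsky and Rosenblum \cite{KPR} carried the idea over to the mean fields of two large ensembles. Their simulations showed a phase map close to $\Phi\mapsto4\Phi+\mathrm{const}$ and a single positive Lyapunov exponent. They also found periodic windows at certain ensemble sizes, and suggested that these would disappear in the thermodynamic limit.

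Similar chaos was later observed in an ensemble coupled to a resonator \cite{KS13} and in noisy oscillators with blinking coupling \cite{KKP13}. Other kinds of collective chaos \cite{SB11,BPM18} were found in the Ott--Antonsen equations \cite{OA} for Lorentzian frequencies. In these works the evidence for chaos is numerical. The rigorous theory of the noiseless Kuramoto equation with distributed frequencies, on the other hand, deals mainly with stationary states \cite{MS07,DFG,D17,DF18}.

Here we prove that the phase model of Ref.~\cite{KPR}, with its original modulation and frequency distribution, has a solenoid as an attractor in the thermodynamic limit. The main tools are a bound on the memory of an ensemble that holds for every driving field, and a stability estimate that is uniform through the Kuramoto transition. We return to the comparison with earlier work in the Conclusion.

\section{Basic model}

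In this Section we formulate the model at two levels of description and state the result.

\subsection{Kinetic equations}

The ensembles are described by probability densities $\nu_{1,2}(\theta,\W,t)$ with the same frequency marginal $g(\W)$. They obey
\begin{equation}\label{kin}
\begin{gathered}
\partial_t\nu_j+\partial_\theta\big[(\W+\im (h_je^{-i\theta}))\nu_j\big]=0,\\
h_1=k_1U+i\e V_2,\qquad h_2=k_2V+i\e U_2,
\end{gathered}
\end{equation}
where $k_1=\frac\kappa2\cos^2(\pi t/T)$ and $k_2=\frac\kappa2\sin^2(\pi t/T)$. Here $U,U_2$ are the means of $e^{i\theta},e^{2i\theta}$ over $\nu_1$, and $V,V_2$ are those over $\nu_2$. Our $\e$ is the quantity $\e R/2$ of Ref.~\cite{KPR}.

We assume that $g$ is even, nonincreasing for $\W\ge0$, and absolutely continuous with $g'$ of bounded variation. We also assume that $g$ is analytic near $0$, with $g''(0)<0$. This includes the Gaussian, the Lorentzian, and the law $g\propto\cos(\pi\W/2\Delta)$, $|\W|\le\Delta$, whose quantiles are the frequencies used in Ref.~\cite{KPR}. The Kuramoto threshold is $k_c=2/(\pi g(0))$.

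\subsection{Description in terms of the fields}

For a bounded input $a=(h,\omega)$, with $h(t)$ complex and $\omega(t)$ real, consider
\begin{equation}\label{ric}
\dot z=-(p+i\omega)z+\tfrac12(h-\bar hz^2),\qquad p=\sigma-i\W,\quad\sigma\ge0 .
\end{equation}
For $\sigma=\omega=0$ and $z=e^{i\theta}$ this is the equation of one oscillator. For a solution $z$ and a variation $\delta z$ of its initial value,
\[
\tfrac d{dt}(1-|z|^2)=2\sigma|z|^2-\re(\bar hz)(1-|z|^2),\qquad
\tfrac d{dt}|\delta z|=-(\sigma+\re\bar hz)|\delta z| .
\]
So the flow over a time $L$, which is a M\"obius map \cite{MMS}, sends the unit disc into itself, and its derivative at $z_0$ has modulus at most $e^{-\sigma L}/(1-|z_0|^2)$. Taking for $z_0$ the preimage of the center of the image, we find that
\begin{equation}\label{weyl}
\text{the image of the unit disc is a disc of radius at most }e^{-\sigma L}.
\end{equation}
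These are Weyl's nested discs. For $\sigma>0$ exactly one solution stays in the disc at all past times, and it is analytic in $p$. From now on $z$ denotes this solution. Its boundary values at $\sigma=0$ define
\[
F_j[a](t)=\int g(\W)\,z^j\,d\W,\qquad F=F_1 .
\]
We omit $\omega$ when it is zero. It accounts for rotating frames:
\begin{equation}\label{gauge}
F_j[e^{i\varphi}H]=e^{ij\varphi}F_j[H,\dot\varphi].
\end{equation}

The Poisson kernel centered at $z$ (a point mass if $|z|=1$), multiplied by $g$, solves the continuity equation and has moments $F_j$ \cite{OA}. Hence every bounded solution of
\begin{equation}\label{del}
h_1=k_1F[h_1]+i\e F_2[h_2],\qquad h_2=k_2F[h_2]+i\e F_2[h_1]
\end{equation}
gives a weak solution of (\ref{kin}). Equation (\ref{del}) has infinite delay. By Picard iteration, a bounded \emph{history} $(h_1,h_2)|_{t\le0}$ has a unique continuation.

\subsection{Statement of the result}

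By the solenoid of degree four we mean the shift on two-sided orbits of the Bernoulli map $\vartheta\mapsto4\vartheta+3\pi/2\pmod{2\pi}$.

\begin{theorem}
Let $\kappa>8/(\pi g(0))$. There are $C,\beta_0,T_0>0$ such that, whenever
\[
T\ge T_0,\qquad 1/\ln T\le\beta\le\beta_0,\qquad\text{where }\beta=\e T,
\]
Eq.~(\ref{del}) has a set $\mathcal A$ of solutions defined for all $t$, compact under locally uniform convergence, with the following properties.

(a) The shift by $T$ on $\mathcal A$ is topologically conjugate to the solenoid of degree four, so its topological entropy is $\ln4$. The phases $\arg U(nT)$ stay within $C\beta$ of the corresponding orbit of the Bernoulli map.

(b) Every history uniformly close enough to a history from $\mathcal A$ gives fields that approach one solution in $\mathcal A$ as $t\to\infty$. The same is true for Eq.~(\ref{kin}) with initial data in a nonempty $L^1$-open set of densities with marginal $g$.

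(c) Linearize (\ref{del}) at any solution in $\mathcal A$. The bounded perturbations of the history that decay to zero form a closed subspace of codimension one. All others grow exponentially, with lower and upper Lyapunov exponents per period within $C\beta$ of $\ln4$. For Gaussian or Lorentzian $g$ the decay is exponential, uniformly on $\mathcal A$.
\end{theorem}

The condition on $\kappa$ says that each ensemble reaches the threshold while the other is still synchronous.

\section{Proof of collective chaos}

We first study an ensemble in a prescribed field, then one cycle of synchronization, which we call a burst, and finally a chain of bursts. Constants in $\lesssim$, $\asymp$ and $O$ depend only on $g$ and $\kappa$. The symbols $\lessapprox$ and $\tO$ allow in addition a fixed power of $\ln T$. Functions of time carry the supremum norm.

\subsection{Fading memory}

There is a finite complex measure $m$ on $\{\sigma>0,\ |p|\ge p_0\}$, with $p_0>0$, such that
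\begin{equation}\label{m}
\int g(\W)u(-i\W)\,d\W=\av u:=\int u\,dm,\qquad |m|\{\sigma\le x\}\lesssim x^2,
\end{equation}
for every function $u$ bounded and analytic in $\sigma>0$. To construct it, extend $g$ to the half-plane $\W+i\sigma$ as in Ref.~\cite{HS}. Use the analytic continuation near $0$ and $g(\W)+i\sigma g'(\W)$ elsewhere, join them by a smooth partition of unity, and cut off smoothly at large $\sigma$. The $\bar\partial$ derivative of this extension vanishes near $0$. For small $\sigma$ it is bounded by $\sigma|g''|$ plus a compactly supported term $O(\sigma^2)$. Green's formula then gives (\ref{m}). Since $g$ is even, we may take $m$ symmetric under complex conjugation. For Gaussian or Lorentzian $g$, a shift of the contour gives instead a measure with $\sigma$ bounded away from zero.

Put $Y=\av{z/p}$, $P=\av{z^2/(2p)}$ and $\chi_0=\av{1/(2p)}$. Dividing (\ref{ric}) by $p$ yields the exact identity
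\begin{equation}\label{Y}
\dot Y+i\omega Y=\chi_0h-F-\bar hP .
\end{equation}

\begin{lemma}\label{mem}
Let $G$ be the value at time $t$ of $F$, $F_2$, $Y$ or $P$, and let $dG$ be its derivative with respect to the input.

(i) If $\|a-b\|\le x$, then $|G[a]-G[b]|\lesssim x$ and $\|dG[a]-dG[b]\|\lesssim x\ln(2+1/x)$.

(ii) If $a=b$ and $\tilde a=\tilde b$ on $[t-L,t]$, then $|G[a]-G[b]|\lesssim L^{-2}$ and
\[
|G[a]-G[b]-G[\tilde a]+G[\tilde b]|\lesssim(\|a-\tilde a\|+\|b-\tilde b\|)/L .
\]
In particular, $|G[a]-G[b]|\lesssim\|a-b\|/L$ and $\|dG[a]-dG[b]\|\lesssim1/L$.
\end{lemma}

\begin{proof}
Treat $h,\bar h,\omega$ as independent complex functions. Perturbations smaller than $\sigma/4$ keep the vector field (\ref{ric}) pointing inward on $|z|=1$. So a solution started from $0$ at any time is analytic in the perturbation and bounded by $1$. Let the starting time tend to $-\infty$. Cauchy's estimates bound the first and second derivatives of $z$ with respect to the input by $O(\sigma^{-1})$ and $O(\sigma^{-2})$. Integrating $x/\sigma$ and $\min(1/\sigma,x/\sigma^2)$ against $|m|$ gives (i).

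The first claim in (ii) follows from (\ref{weyl}) and (\ref{m}). For the second, let $u(p)$ be the corresponding four-term difference of $z$ or $z^2$, and $x=\|a-\tilde a\|+\|b-\tilde b\|$. Then $|u|\lesssim x/\sigma$, and $e^{pL}u$ is bounded. The Phragm\'en--Lindel\"of principle gives $|u|\lesssim xLe^{-\sigma L}$ for $\sigma\ge1/L$. Integrate this bound there, and $x/\sigma$ over $\sigma<1/L$.
\end{proof}

\subsection{Constant fields}

For the constant input $(r,0)$, $r\ge0$, we have $z=r\zeta$, where $\zeta=1/(p+D)$ and $D=\sqrt{p^2+r^2}$. Here $\re D\ge\sigma$ and $|\zeta|\le1/|p|$. Write $F=r\chi(r)$ and $F_2=\chi_2(r)$. Then
\[
\chi(r)=\av\zeta=\int_{-1}^1g(rx)\sqrt{1-x^2}\,dx=\chi_0-c_3r^2+O(r^4),
\]
with $\chi_0=1/k_c$ and $c_3=\av{1/(8p^3)}=-\pi g''(0)/16>0$. Also $-\chi'(r)\asymp r$ on bounded intervals, and $P=\chi_0-\chi(r)$ by (\ref{Y}).

A variation $(x+iy,\delta\omega)$ of the input gives
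\begin{equation}\label{var}
\delta\dot z=-D\,\delta z+\zeta\,(px+iDy-ir\,\delta\omega).
\end{equation}
Thus $\delta F=A_r*x+i(B_r*y-rQ_r*\delta\omega)$, where we identify causal kernels with their Laplace transforms
\[
A_r=\Big\langle\frac{p\zeta}{\lambda+D}\Big\rangle,\quad
B_r=\Big\langle\frac{D\zeta}{\lambda+D}\Big\rangle,\quad
Q_r=\Big\langle\frac{\zeta}{\lambda+D}\Big\rangle,\qquad \chi(r)-B_r=\lambda Q_r .
\]
These kernels are real. The next lemma is essentially the known linear stability of the stationary states \cite{MS07,DFG}. We prove it in the form and regularity needed here.

\begin{lemma}\label{spec}
For $\re\lambda\ge0$ we have $Q_r\ne0$ and $\re A_r\le\chi(r)$, strictly if $r>0$. Moreover $c_1:=Q_0(0)>0$, and $\chi_2(r)>0$ for $r>0$.
\end{lemma}

\begin{proof}
Let $r>0$. Return to real frequencies by (\ref{m}), let $\lambda\to i\tau$ with $\tau\ge0$, and put $u=\sqrt{r^2+\tau^2}$. The oscillators with $|\W|>r$ contribute to the real parts only through the poles at $\W=\pm u$, so
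\begin{align*}
\re A_r&=\int_{-r}^r\frac{gD}{r^2}\,\frac{\W^2\,d\W}{u^2-\W^2}+\frac{\pi\tau g(u)}{u+\tau},\\
\re B_r&=\int_{-r}^r\frac{gD}{r^2}\,\frac{D^2\,d\W}{u^2-\W^2}+\frac{\pi\tau^2g(u)}{u(u+\tau)},
\end{align*}
where now $D=\sqrt{r^2-\W^2}$. Using $\int_{-r}^rD(u^2-\W^2)^{-1}d\W=\pi(1-\tau/u)$, we obtain
\begin{align*}
\chi-\re A_r&=\int_{-r}^r[g(\W)-g(u)]\frac D{r^2}\,\frac{u^2-2\W^2}{u^2-\W^2}\,d\W,\\
\chi-\re B_r&=\int_{-r}^r[g(\W)-g(u)]\frac D{r^2}\,\frac{\tau^2}{u^2-\W^2}\,d\W .
\end{align*}
The bracket is nonnegative, nonincreasing in $|\W|$, and strictly decreasing near $0$. So the second integral is positive for $\tau>0$. The weight in the first has integral $\pi\tau/(u+\tau)\ge0$, and it changes sign at most once as $|\W|$ grows, from plus to minus. So the first integral is positive. For $r=0$ we have $\re A_0=\re B_0=\pi g(\tau)/2$, which is less than $\chi_0$ for $\tau>0$.

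The minimum principle extends these inequalities to $\re\lambda>0$. Hopf's lemma for $\re(\lambda Q_r)$ at $\lambda=0$ gives $Q_r(0)>0$. Finally, $\int z^2d\W=0$ by Cauchy's theorem, and $\re z^2$ changes from plus to minus at $|\W|=r/\sqrt2$. Hence $\chi_2>0$.
\end{proof}

Let $\mathcal B$ be the convolution algebra of multiples of the identity plus causal kernels integrable with the weight $(1+t)^{1/2}$. By the Wiener--Gelfand theorem \cite{GLS}, an element is invertible in $\mathcal B$ if its Laplace transform has no zero in $\re\lambda\ge0$, including infinity. The inverses are uniformly bounded near any compact family of such elements.

All kernels of $dG[r,0]$ have the form $\av{ce^{-Dt}}$ with $c(p)$ bounded. They are $O((1+t)^{-2})$ and depend continuously on $r$ in $\mathcal B$. Since $D-p=O(r^2)$, they differ from their values at $r=0$ by $O(r)$ in $L^1$. By Lemma \ref{spec} the following elements are invertible:
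\begin{equation}\label{inv}
\begin{gathered}
(1+\lambda)Q_r\quad(r\ge0);\qquad 1-kA_0=1-kB_0\quad(0\le k<k_c);\\
1-kA_r,\qquad 1-kB_r+krQ_r=k(\lambda+r)Q_r\qquad(k\chi(r)=1,\ r>0).
\end{gathered}
\end{equation}
For $r\le p_0/2$ we have $|D|\gtrsim1$, and integration by parts gives
\begin{equation}\label{parts}
\av{ce^{-Dt}}*v=\av{c/D}\,v-\av{(c/D)e^{-Dt}}*\dot v ,
\end{equation}
where the last kernel is again $O((1+t)^{-2})$.

\subsection{Amplitude of a burst}

Consider one initially incoherent ensemble driven by a signal $s$:
\begin{equation}\label{burst}
h=kF[h]+s,\qquad k=\tfrac\kappa2\sin^2(\pi t/T),\qquad0\le t\le T,
\end{equation}
with $h=0$ for $t<0$. This Volterra equation has a unique solution, continuously differentiable with respect to $s$. The coupling crosses $k_c$ at $t_-<T/4$ and at $t_+=T-t_-$. Between these times define $r_*(t)$ by $k\chi(r_*)=1$. Set
\begin{gather*}
\ell=T^{1/2}\ln T,\qquad t_{0,1}=t_-\mp\ell,\qquad t_{2,3}=t_+\mp\ell,\qquad t_*=t_-+T/2,\\
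\gamma(t)=|k-k_c|+\ell/T,\qquad s_*=\e\chi_2(r_*(t_*))\asymp\e .
\end{gather*}
The next burst will be seeded at $t_*\in(t_1,t_2)$, with strength $s_*$. The reference amplitude $\rho$ is defined by a slowly swept imperfect pitchfork (cf.\ Ref.~\cite{EM}):
\begin{equation}\label{rho}
c_1k_c\dot\rho=(k\chi(\rho)-1)\rho+s_*,\qquad\rho=0\ \text{ for }t\le0 .
\end{equation}
Let $b=T^{1/4}(\rho+T^{-1/2})$ for $t\le t_1$, and $b=b(t_1)$ afterwards. We claim that $\rho$ increases on $[0,T/2]$, decreases on $[t_2,T]$, and satisfies
\begin{equation}\label{prop}
\begin{gathered}
T^{-1/2}\lessapprox\rho(t_0)\le\rho(t_-)\lesssim T^{-1/2},\qquad
\rho=(1+o(1))r_*\asymp\gamma^{1/2}\ \text{ on }[t_1,t_2],\\
\rho\lesssim\gamma^{1/2},\qquad|\dot\rho|+|\ddot\rho|/\gamma\lessapprox T^{-3/4}b\qquad\text{on }[0,T].
\end{gathered}
\end{equation}
In particular $b$ is nondecreasing and $1\lesssim b(t_1)\lessapprox1$.

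For $t\le t_-$ the damping in (\ref{rho}) is at least of order $(t_--t)/T$, which gives the upper bound on $\rho(t_-)$. On $[t_0-T^{1/2},t_0]$ it is $O(\ell/T)$, which gives the lower bound on $\rho(t_0)$. Next, $u=\ln(\rho/r_*)$ is $O(\ln T)$ at $t_-+\ell/2$. From then until $t_2$, Eq.~(\ref{rho}) gives
\[
\tfrac d{dt}|u|\le-c\gamma\min(1,|u|)+O(\gamma/\ln^2T),\qquad c>0 .
\]
The integral of $\gamma$ over $[t_-+\ell/2,t_1]$ is of order $\ln^2T$, so $u=o(1)$ on $[t_1,t_2]$.

Differentiation gives $c_1k_c\ddot\rho=(k\chi+k\rho\chi'-1)\dot\rho+\dot k\chi\rho$. Hence $\dot\rho$ is positive up to $T/2$ and changes sign at most once. It does so before $t_2$, since $\rho(t_2)<\rho(T/2)$. This proves the monotonicity and $\rho\lesssim\gamma^{1/2}$. On $[0,t_1]$ and $[t_2,t_3]$ we have $|\dot\rho|\lesssim\rho\ell/T+s_*$. The coefficient of $\dot\rho$ above is $O(\gamma)$ everywhere, and at most $-c\gamma$ on the two remaining intervals. There $|\dot\rho|$ exceeds its initial value by at most $O(\sup\rho/(T\gamma))$. The bounds on $\dot\rho$ and $\ddot\rho$ follow.

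We call a field $h$ \emph{slow} if, for some frame $\varphi(t)$,
\[
h=e^{i\varphi}H,\qquad\|H-\rho\|+\|\dot\varphi\|<d:=T^{-9/20}.
\]
For such a field and $t'\le t$, Lemma \ref{mem} with $L=T^{3/8}$ allows us to freeze the background:
\begin{equation}\label{freeze}
\|dG[H,\dot\varphi](t')-dG[\rho(t),0](t')\|\lesssim T^{-1/3}\Lambda,\qquad\Lambda=(1+t-t')^{1/2}.
\end{equation}
Indeed, on $[t'-L,t']$ the two inputs differ by $\tO(T^{-3/8}\Lambda)$. Similarly, replace $\rho$ by the constant $\rho(t)$ on successive dyadic blocks of the past. By Lemma \ref{mem} each block costs $\tO(T^{-3/4}b)$, and so does the half-line of negative times. Thus
\begin{equation}\label{static}
G[\rho](t)=G[\rho(t),0]+\tO(T^{-3/4}b).
\end{equation}

The function $\rho$ solves (\ref{burst}) with the signal $s_\rho=\rho-kF[\rho]$. By (\ref{Y}) and (\ref{rho}),
\[
s_\rho-s_*=k\dot Y-c_1k_c\dot\rho+k\rho\,\big(P-\chi_0+\chi(\rho)\big).
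\]
Here $\dot Y=dY[\rho]\dot\rho$. By (\ref{freeze}) it equals $Q_0*\dot\rho$ up to $\tO(T^{-3/4}b\gamma^{1/2})$. Since $\gamma(t')\lesssim\Lambda\gamma(t)$, Eqs.~(\ref{parts}) and (\ref{prop}) give $Q_0*\dot\rho=c_1\dot\rho+\tO(T^{-3/4}b\gamma)$; the jump of $\dot\rho$ at $0$ contributes only $O(\e(1+t)^{-2})$. With (\ref{static}) we conclude that
\begin{equation}\label{defect}
|s_\rho-s_*|\lessapprox T^{-3/4}b\,\gamma^{1/2}.
\end{equation}

\subsection{Linear response of a burst}

Let $h=e^{i\varphi}H$ be a slow solution of (\ref{burst}). As in Refs.~\cite{DFG,D17}, we separate a time-dependent rotation from its variation:
\[
\delta h=i\psi h+e^{i\varphi}w,\qquad\psi(0)=0,\qquad
\dot\psi=\im w\ \text{ on }[t_1,t_2],\quad\dot\psi=0\ \text{ elsewhere}.
\]
These conditions are a linear differential equation for $\psi$. By (\ref{gauge}),
\begin{equation}\label{lin}
w-k\,dF[H,\dot\varphi](w,\dot\psi)=f:=e^{-i\varphi}(\delta s-i\psi s).
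\end{equation}
Let $M(t)$, $f^*(t)$ and $J(t)$ be the suprema over $[0,t]$ of $|w|$, $|f|$ and $|f|/(\gamma b)$.

\begin{lemma}\label{resp}
We have $M\lessapprox J+T^{1/8}f^*$ on $[0,T]$. For $t_1\le t'\le t\le t_2$,
\begin{equation}\label{psi}
|\psi(t)-\psi(t')|\lesssim\frac{M(t)}{\rho(t)}+\frac{M(t')}{\rho(t')}+\int_{t'}^t\frac{f^*+T^{-1/3}M}{\rho}\,dt''.
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$. Write $w=x+iy$ and $r=\rho(t)$, and take $k,\gamma,M,f^*$ at time $t$. By (\ref{freeze}), at all $t'\le t$,
\begin{equation}\label{fro}
(1-kA_r)*x+i\big[(1-kB_r)*y+krQ_r*\dot\psi\big]=O(f^*+T^{-1/3}\Lambda M).
\end{equation}
Bounds of this form are preserved by convolution with bounded elements of $\mathcal B$. Define $v$ and $u$ by $v+\dot v=w$ and $u+\dot u=\dot\psi$, with zero initial values. Then $|u|,|v|\le M$.

\emph{The phase.} On $[t_1,t_2]$, Eqs.~(\ref{rho}) and (\ref{prop}) show that $1-k\chi(r)$ and $\dot\rho/\rho$ are $\tO(T^{-1/2})$. So, within the same error, the bracket in (\ref{fro}) is $k(1+\lambda)Q_r*(\im\dot v+ru)$. Inverting by (\ref{inv}) and setting $t'=t$, we get $\im\dot v+\rho u=O(f^*+T^{-1/3}M)$. Hence
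\[
\tfrac d{dt}\big(\psi-u+\rho^{-1}\im v\big)=\rho^{-1}O(f^*+T^{-1/3}M),
\]
which proves (\ref{psi}).

\emph{Far from threshold.} Fix a small $\delta_0>0$ and let $|k-k_c|\ge\delta_0$. Then $t$ is at a distance of order $T$ from $t_1$ and $t_2$. In (\ref{fro}) we may therefore replace $\dot\psi$ by $y$ (above threshold) or by $0$ (below it), at a cost $O(T^{-1/2}\Lambda M)$. By (\ref{inv}),
\begin{equation}\label{far}
|w(t)|\le C(\delta_0)\,(f^*+T^{-1/3}M).
\end{equation}

\emph{Near threshold.} Let $|k-k_c|\le\delta_0$, and put $E=f^*+\gamma^{1/2}M$. The constants in this step do not depend on $\delta_0$. Replacing $(k,r)$ by $(k_c,0)$ in (\ref{fro}) gives $k_c(1+\lambda)Q_0*\dot v=O(\Lambda E)$, so $\dot v=O(\Lambda E)$. By (\ref{parts}), any kernel $\av{ce^{-Dt}}$ acts on $x$ and $y$ at time $t$ as multiplication by $\av{c/D}$, up to $O(E)$. Let $\xi$ and $\delta P$ be the variations of $Y[H,\dot\varphi]$ and $P[H,\dot\varphi]$. From (\ref{var}) and (\ref{freeze}),
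\begin{equation}\label{xi}
\xi=c_1w+O(E),\qquad\delta P=2c_3\rho w+O(\gamma^{1/2}E+T^{-1/3}M).
\end{equation}
We have $\|dP\|\lesssim\gamma^{1/2}$ on the segment from $(\rho,0)$ to $(H,\dot\varphi)$. So (\ref{static}) gives $P=c_3\rho^2+O(\gamma^2+\gamma^{1/2}T^{-1/3})$. Likewise $Y=Y_0+O(d)$, where $Y_0=\rho\av{\zeta/p}\asymp\rho$ is real.

Now vary the identity (\ref{Y}) and use $\delta F=(w-f)/k$. With $\mu=\chi_0-1/k$ and $\eta=\gamma^{1/2}+T^{-1/12}$, we obtain
\begin{equation}\label{nf}
\begin{gathered}
c_1\dot\xi=(\mu-2c_3\rho^2)\xi-c_3\rho^2\bar\xi-ic_1(\dot\varphi\xi+\dot\psi Y)+R,\\
|R|\lesssim|f|+\gamma f^*+\eta\gamma M .
\end{gathered}
\end{equation}
Also $|\xi|\lesssim M$. For small $\delta_0$, Eq.~(\ref{xi}) implies
\[
M(t)\lesssim M(t')+f^*(t)+\sup_{[t',t]}|\xi|
\]
on every interval $[t',t]$ near threshold. It remains to estimate $\xi$ in three cases.

(1) \emph{Before $t_0$ and after $t_3$.} Whenever $\dot\psi=0$, Eq.~(\ref{nf}) gives
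\begin{equation}\label{mod}
c_1\tfrac d{dt}|\xi|\le(\mu-c_3\rho^2)|\xi|+|R| .
\end{equation}
Here $\mu\le-c\gamma$, so $|\xi|$ can increase only while $|\xi|\lesssim|f|/\gamma+f^*+\eta M$. The last term is absorbed if $\delta_0$ is small. Thus $M(t)\lesssim M(t')+\sup_{[0,t]}|f|/\gamma$. Together with (\ref{far}), this gives $M\lesssim T^{-1/4}J$ up to $t_0$.

(2) \emph{On $[t_0,t_1]$ and $[t_2,t_3]$.} By (\ref{rho}), $(\mu-c_3\rho^2)/c_1\le\dot\rho/\rho+O(\gamma^2)$. The integrals of $\gamma^2$ and $\eta\gamma$ over these intervals are $o(1)$, and that of $\gamma$ is $\tO(1)$. So the growth factor in (\ref{mod}) from $t'$ to $t$ is $O(\rho(t)/\rho(t'))$. On $[t_0,t_1]$, where $\rho$ increases, Gronwall's inequality gives
\[
\frac{M(t)}{\rho(t)}\lesssim\frac{M(t_0)}{\rho(t_0)}+\sup_{[t_0,t]}\frac{f^*}\rho+\int_{t_0}^t\frac{|f|+\gamma f^*}\rho\,dt'\lessapprox T^{1/4}J(t).
\]
Hence $M\lessapprox J$ there. On $[t_2,t_3]$, where $\rho$ decreases, the growth factor is bounded, and $M\lessapprox M(t_2)+J$.

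(3) \emph{On $[t_1,t_2]$.} Write $\xi=\xi_1+i\xi_2$. Then $\dot\psi=\xi_2/c_1+O(E)$, and
\begin{align*}
\tfrac{c_1}2\tfrac d{dt}|\xi|^2={}&(\mu-3c_3\rho^2)\xi_1^2+(\mu-c_3\rho^2-Y_0)\xi_2^2\\
&+O\big(\rho|\xi_2|E+dM(|\xi_2|+E)+|R|M\big).
\end{align*}
Here $\mu=c_3\rho^2(1+O(\gamma)+o(1))$ and $Y_0\asymp\gamma^{1/2}\gg\gamma$. Young's inequality and $d^2/\rho\lesssim\eta\gamma$ give
\[
\tfrac d{dt}|\xi|^2\le-c\gamma|\xi|^2+O\big(|f|M+\gamma^{1/2}f^{*2}+\eta\gamma M^2\big).
\]
As in case (1), $M(t)\lesssim M(t')+\sup_{[0,t]}|f|/\gamma+T^{1/8}f^*(t)$.

These cases and (\ref{far}) cover $[0,T]$ by a bounded number of intervals, which completes the proof.
\end{proof}

\subsection{Transfer of the phase}

The signal has to be known precisely only near $t_-$. We express this by the weight
\[
W=\min(1,T^{1/20}\gamma_-),\qquad\gamma_-(t)=(|t-t_-|+\ell)/T .
\]

\begin{lemma}\label{one}
Let $h,\tilde h$ solve (\ref{burst}) with the signals $s_*+q$ and $s_*+\tilde q$, where $|q|,|\tilde q|\le3\e W$ and $|q-\tilde q|\le X\e W$. There is a real function $\Theta(t)$, zero on $[0,t_1]$, such that
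\begin{gather}
|\tilde h-e^{i\Theta}h|+|\dot\Theta|\lessapprox T^{-1/2}X,\qquad|\Theta|\lesssim\beta X,\label{P1}\\
|\Theta(t+T/2)-\Theta(t_*)|\lesssim\beta XW(t)\qquad(0\le t\le T/2).\label{P2}
\end{gather}
Each bound uses $q-\tilde q$ only up to the latest time it involves. The bounds also hold for infinitesimal differences, and with $(h,\tilde h,X)$ replaced by $(\rho,h,3)$.
\end{lemma}

\begin{proof}
First move the signal along the segment from $s_\rho$ to $s_*$. Everything is real, so $\varphi=\psi=0$. As long as $\|h-\rho\|<d$, Lemma \ref{resp} and (\ref{defect}) give $M\lessapprox T^{-1/2}\ll d$. By continuity this holds on the whole segment. The solution with signal $s_*$ is therefore $\rho+\tO(T^{-1/2})$.

Next take a slow solution with $|s|\le4\e$, and a variation with $|\delta s|\le X\e W$. As long as $|\psi|\le X\gamma_-^{1/2}$, we have $|f|\le X\e W$ before $t_1$ and $|f|\le X\e(W+4\gamma_-^{1/2})$ afterwards. Since $\gamma\asymp\gamma_-$ on $[0,T/2]$, Lemma \ref{resp} gives
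\[
M/X\lessapprox
\begin{cases}
T^{-7/10},&t\le T/2,\\
T^{-7/10}+1/(T\gamma),&T/2\le t\le t_2,\\
T^{-1/2},&t\le T.
\end{cases}
\]
Insert this in (\ref{psi}) with $t'=t_1$, and use $\int_{t_1}^t\rho^{-1}\lesssim T\gamma_-^{1/2}$. The term $f^*$ contributes $O(\beta X\gamma_-^{1/2})$. The terms containing $M$ contribute $\tO(T^{-1/30}X\gamma_-^{1/2})$. For small $\beta_0$ this improves the assumed bound on $\psi$, which therefore holds throughout, and $|\psi|\lesssim\beta X$. Near $t_*$ we have $\rho\asymp1$, so (\ref{psi}) gives (\ref{P2}) for $\psi$ where $W<1$. Where $W=1$ it is immediate.

Finally, integrate $\delta h=i\psi h+e^{i\varphi}w$ along a segment of signals, and let $\Theta$ be the integral of $\psi$. Slowness is an open condition, so $\varphi$ may be chosen piecewise constant along the segment. This gives (\ref{P1}) and (\ref{P2}) as long as the solutions are slow. On the segment from $s_*$ to $s_*+q$ they remain slow by (\ref{P1}) itself, with frame $\Theta$. Thus every signal with $|q|\le3\e W$ gives a slow solution, and we may use the segment from $q$ to $\tilde q$.
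\end{proof}

\subsection{The chain of bursts}

We now prove the Theorem. Burst $n$ is the interval of length $T$ centered at $nT/2$. It belongs to the first ensemble for even $n$ and to the second for odd $n$. We use the local time $t\in[0,T]$. Let $h$ be the field of this ensemble, $h^\circ$ the same field set to zero for $t<0$, and $\hat h$ the field of its partner. Then $h^\circ$ solves (\ref{burst}) with the signal $s_n=h-kF[h^\circ]$. Wherever (\ref{del}) holds,
\begin{equation}\label{sn}
s_n=i\e F_2[\hat h]+k\,(F[h]-F[h^\circ]).
\end{equation}
The last term is the memory of all earlier bursts. Since $k\lesssim t^2/T^2$, Lemma \ref{mem}(ii) shows that it is $O(T^{-2})$, whatever the past was.

Put $\alpha_n=\arg s_n(t_-)$ and $q_n=e^{-i\alpha_n}s_n-s_*$. We call the burst \emph{regular} if $|q_n|\le3\e W$. By Lemma \ref{one}, the collective phase at the center of a regular burst is $\alpha_n+O(\beta)$.

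\emph{Trapping.} Let burst $n-1$ be regular. Where $W=1$, Eq.~(\ref{sn}) gives $|q_n|\le2\e+O(T^{-2})$. Where $W<1$, the local time of the partner is near $t_*$, and there $\rho=r_*+\tO(T^{-3/4})$ by (\ref{rho}). Lemmas \ref{mem} and \ref{one}, with (\ref{gauge}) and (\ref{static}), then give
\[
s_n=is_*e^{2i(\alpha_{n-1}+\Theta(t_*))}\,[1+O(\beta W)].
\]
Hence burst $n$ is regular, even with $5/2$ in place of $3$, and
\begin{equation}\label{doub}
\alpha_n=2\alpha_{n-1}+\pi/2+e_n\pmod{2\pi},\qquad e_n=O(\beta).
\end{equation}

\emph{Comparison of two solutions.} Consider two solutions whose bursts are all regular and whose phase differences $a_n=\tilde\alpha_n-\alpha_n$ satisfy $|a_n|\le1/2$. Put
\[
X_n=\sup|\tilde q_n-q_n|/(\e W)\le6,\qquad N=\sup_n(|a_n|+X_n),
\]
and let $\Theta_n$ be given by Lemma \ref{one}. For each ensemble define an angle $\Xi=a_n+\Theta_n(t)$ on burst $n$. On the initial part $[0,t_-/2]$ replace it by a linear interpolation, so that $\Xi$ is continuous. On that part $|h|\lessapprox T^{-1/2}$. Thus at all times
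\[
|\tilde h-e^{i\Xi}h|+|\dot\Xi|\lessapprox T^{-1/2}N .
\]
By (\ref{gauge}) and Lemma \ref{mem}(i), $F_2[\tilde h]=e^{2i\Xi}F_2[h]+\tO(T^{-1/2}N)$. By Lemma \ref{mem}(ii) and $k/t\lesssim1/T$, the two memory terms differ by $\tO(T^{-3/2}N)$. Therefore, with $\hat\Xi$ the angle of the partner,
\[
\tilde s_n=e^{2i\hat\Xi}s_n+\e\,\tO(T^{-1/2}N).
\]
At $t=t_-$ this gives $a_n=2a_{n-1}+2\Theta_{n-1}(t_*)+\tO(T^{-1/2}N)$. By (\ref{P2}) it follows that $|\tilde q_n-q_n|\lesssim\beta N\e W$ for $t\le T/2$. For $t\ge T/2$ we have
\[
|\tilde q_n-q_n|\lesssim\e\,(|a_{n-1}|+|a_n|+|a_{n+1}|+\beta N).
\]
So $N\lesssim\sup|a_j|$ for small $\beta_0$. The same argument applies with all suprema stopped at the local time $t_-$ of burst $n+1$. After absorbing $|a_{n+1}|$, we arrive at the main estimate
\begin{equation}\label{main}
|a_{n+1}-2a_n|\le C\beta\sup_{j\le n}|a_j| .
\end{equation}
It gives $2\sup|a_j|\le(1+C\beta)\sup|a_j|$. Hence $N=0$, and \emph{the two solutions coincide}.

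Suppose that the hypotheses hold only for $n\ge0$, and allow terms tending to zero as $t\to\infty$ to be added to (\ref{sn}). By Lemma \ref{mem}(ii) the influence of the past before any fixed time tends to zero. The same inequalities then hold with $\limsup$ in place of $\sup$. Hence $|a_n|+X_n\to0$, and \emph{the two solutions approach each other}.

\emph{Proof of (a).} Let $\mathcal A$ consist of the bounded solutions on the whole line with all bursts regular. Solutions of (\ref{del}) are uniformly bounded. They are equicontinuous because $|\dot z|\le|p|+O(1)$ and $m$ is finite. By Lemma \ref{mem} the equation and regularity pass to locally uniform limits. So $\mathcal A$ is compact. By (\ref{doub}) the angles
\[
\vartheta_n=\alpha_n+\sum_{j\ge1}2^{-j}e_{n+j}=\alpha_n+O(\beta)
\]
depend continuously on the solution and satisfy $\vartheta_{n+1}=2\vartheta_n+\pi/2$ exactly. By the comparison above, they determine the solution.

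It remains to realize every orbit. Take the history in which $h_2=0$, while $h_1$ vanishes before $-T/2$ and then solves (\ref{burst}) with the signal $s_*e^{i\alpha}$. In its continuation burst $0$ is regular with $\alpha_0=\alpha$, because $W=1$ on its second half. So all later bursts are regular. The circle map $\alpha\mapsto\vartheta_0$ is continuous and close to the identity, hence onto. Given a two-sided orbit, start such a solution at time $-jT$ with the required value of $\vartheta_{-2j}$. A convergent subsequence as $j\to\infty$ gives a solution in $\mathcal A$ with this orbit.

The coding is thus a continuous bijection of compact sets, and so a homeomorphism. Since $\vartheta_{n+2}=4\vartheta_n+3\pi/2$, this proves (a).

\emph{Proof of (b).} On $\mathcal A$ regularity holds with the constant $5/2$. So a small change of the history leaves burst $0$ regular, and with it all later bursts. The solution then approaches any solution in $\mathcal A$ with the same $\vartheta_n$ for $n\ge0$.

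For Eq.~(\ref{kin}), take the densities at $t=0$ produced by the history used in (a). Add to each a perturbation $\nu'$ with $\int\nu'd\theta=0$ and $\|\nu'\|_{L^1}<T^{-2}$. The $j$th mean field is then $F_j[h]$ plus
\[
\iint\nu'(\theta,\W)\,\big[Z_t(e^{i\theta})^j-Z_t(0)^j\big]\,d\theta\,d\W ,
\]
where $Z_t$ is the flow of (\ref{ric}) from time $0$ in the actual field. This term is $O(T^{-2})$, so trapping is unaffected. It also tends to zero. Indeed, convolving $\nu'$ in $\W$ with a Lorentzian of small width $\sigma$ changes it arbitrarily little in $L^1$. This operation amounts to evaluating the bracket at $\re p=\sigma$, where it is $O(e^{-\sigma t})$ by (\ref{weyl}). The comparison above proves (b).

\emph{Proof of (c).} The comparison applies equally to infinitesimal differences. Before burst $0$ or $1$, respectively, put $\Xi=0$. A perturbation of the history then contributes at most $N_0=C(T)\|\delta h|_{t\le0}\|$ to $N$, and (\ref{main}) becomes
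\[
|a_{n+1}-2a_n|\le C\beta S_n,\qquad S_n=\max(N_0,|a_0|,\dots,|a_n|).
\]
If $|a_n|=S_n>0$ for some $n$, then this holds for all later $n$, with $a_{n+1}/a_n=2+O(\beta)$. By Lemma \ref{one}, the supremum of $|\delta h|$ over burst $n$ is then comparable to $|a_n|$. This gives the exponent $\ln4+O(\beta)$ per period. Otherwise $|a_n|\le N_0$ for all $n$, and the $\limsup$ argument gives $\delta h\to0$. The uniform bound shows that the decaying perturbations form a closed subspace.

This subspace is proper. For the rotation $\delta h_1=ih_1$, $\delta h_2=0$ of the history we may take $\Xi=1$ in the first ensemble, so that $N_0=a_0=1$, and the perturbation grows. On the other hand, any plane of perturbations contains, for each $n$, a unit vector with $a_n=0$. For this vector $|a_j|\le N_0$ for $j\le n$. A limit point of these vectors decays, so the codimension is one.

If $\sigma$ is bounded below on the support of $m$, the proof of Lemma \ref{mem}(ii) gives $e^{-cL}$ in place of $1/L$. The input from $j\ge4$ half-periods earlier then enters with a factor $e^{-c'jT}$. So the comparison remains valid with geometric weights, that is, with
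\[
S_n=\max\big(2^{-n}N_0,\ \max_{0\le j\le n}2^{j-n}|a_j|\big).
\]
For a nonzero decaying perturbation $|a_n|<S_n$ for all $n$, as before. Hence $S_n=2^{-n}N_0$, which is the uniform exponential decay. The Theorem is proved.\qed

\section{Finite size effects}

By the Theorem, the attractor of the limit equations has no periodic windows in the stated range of parameters. We now consider the phase model with $K$ oscillators in each ensemble. Suppose that the frequencies lie in $[-\Delta,\Delta]$ and fill this interval densely as $K\to\infty$.

\begin{proposition}
Assume that, for some time interval $I$ of length at most $T$,
\begin{equation}\label{slip}
\Delta|I|-\int_I(k_1+\e)\,dt>\pi .
\end{equation}
Then for each integer $n\ge1$ and all sufficiently large $K$ the system has no solution of period $nT$.
\end{proposition}

\begin{proof}
Suppose that such solutions exist for a sequence $K\to\infty$. Their fields $h_1$ are uniformly bounded and Lipschitz, so a subsequence converges uniformly to a periodic field $h$. Approximating any $\W\in[-\Delta,\Delta]$ by frequencies of the ensembles, we see that $\dot\theta=\W+\im(he^{-i\theta})$ has a solution of period $nT$ modulo $2\pi$. Its mean frequency is a multiple of $2\pi/(nT)$. The rotation number is continuous in $\W$, so this mean frequency is the same on all of $[-\Delta,\Delta]$.

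Consider now the phase difference of two oscillators with $\W=\pm\Delta$ in the field $h$. It cannot cross a multiple of $2\pi$ downwards, since its derivative there is $2\Delta$. By (\ref{slip}) and $|h|\le k_1+\e$, it gains more than $2\pi$ on each translate of $I$ by a multiple of $T$. The two mean frequencies therefore differ, a contradiction.
\end{proof}

Condition (\ref{slip}) holds in the regime of the Theorem for large $T$: take $|I|=T^{1/2}$ around a zero of $k_1$. It also holds for the parameters simulated in Ref.~\cite{KPR}, which in our notation are $\Delta=\pi/8$, $T=100$, $\kappa=1$ and $\e<0.094$. There, with $|I|=T$, the left side exceeds $4.8$. So periodic windows of the phase model can persist as $K\to\infty$ only if their periods diverge.

\section{Conclusion}

We have proved that the collective dynamics of two alternately synchronized ensembles has a Smale--Williams solenoid as an attractor. Each two-sided orbit of the Bernoulli map corresponds to exactly one solution on it. Exactly one collective mode is unstable, as the computations of Ref.~\cite{KPR} indicated. The basin contains an open set of densities, so it is not confined to the Ott--Antonsen manifold.

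The closest earlier results are of two kinds. Hyperbolicity has been tested numerically for a related noisy ensemble \cite{KKP13}, and proved by computer for two oscillators \cite{W10}. In both cases dissipation erases the past. Without noise, the works \cite{DFG,D17} prove Landau damping near a stationary partially locked state, and Refs.~\cite{OA,DF18} show attraction to the Ott--Antonsen manifold. We have borrowed the Volterra formulation and the moving rotation angle from this theory. What is added here is Lemma \ref{mem}, a Lipschitz bound on the memory for arbitrary fields and for densities with corners, and Lemma \ref{resp}, which passes through the threshold in both directions.

The Theorem is asymptotic in $T$. It does not cover the particular parameters of Ref.~\cite{KPR}, where $\kappa=1$ lies below our bound $4/\pi$ and $\e T$ is not small. We have not treated the van der Pol and complex-amplitude versions of the model. For the cosine law we have shown that the stable perturbations decay, but have given no rate. Whether large finite ensembles remain chaotic for all times is also left open.

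\end{document}
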